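\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spontaneous periodic orbits under Taylor--Green forcing:\\
a range of viscosities and three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations on the three-torus of side $2\pi$ with the
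steady planar Taylor--Green force. Two-dimensional periodic orbits were known,
through computer-assisted proofs, at the viscosities $\nu=0.265$ and $\nu=0.286$.
We prove that periodic orbits with zero mean and the same symmetries exist for
every $\nu\in[1/12,0.29]$. If a constant mean flow is allowed, periodic orbits
exist for every $\nu\in(0,0.29]$. We also prove that the same force sustains
three-dimensional periodic orbits with zero mean. The proofs use degree theory,
an a priori bound on the period, and explicit trial vectors that can be checked
by hand.
\end{abstract}

\begin{center}\small
{\bf Keywords}\\
Navier--Stokes equations $\cdot$ periodic orbits $\cdot$ global Hopf bifurcation
$\cdot$ Taylor--Green flow\\[2mm]
{\bf Mathematics Subject Classification}\\
35Q30 $\cdot$ 35B10 $\cdot$ 35B32 $\cdot$ 47H11 $\cdot$ 76E09
\end{center}

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$ on $\T^3=(\R/2\pi\Z)^3$ is governed by
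\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0 .
\end{equation}
Periodic responses to a time-periodic force have been studied since the work of
Serrin \cite{Serrin}. If $f$ is independent of time, a nonconstant periodic
solution has to be generated by the nonlinearity. Following \cite{BBLV}, we call
such a solution \emph{spontaneous}. Throughout, $f$ is the Taylor--Green force
\begin{equation}\label{TG}
f=2U,\qquad U=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0),
\end{equation}
for which $U/\nu$ is an equilibrium.

The classical Hopf theorem for fluids \cite{JS} has spectral hypotheses that are
hard to verify. They have been studied for Kolmogorov flow by Chen and Price
\cite{CP}, and verified by computer for a flow in a square by Arioli and Koch
\cite{AK}. Chen \cite{Chen} treats arrays of square eddies, assuming that a simple
critical eigenvalue exists. For the force \eqref{TG}, van den Berg, Breden, Lessard
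and van Veen \cite{BBLV} gave computer-assisted proofs of periodic orbits at
$\nu=0.265$ and $\nu=0.286$. Their orbits are \emph{planar}: they do not depend on
$x_3$, and $u_3=0$. They left open the existence of three-dimensional ones. Cadiot
\cite{Cadiot} has recently proved, with computer assistance, that a planar
Kolmogorov flow is chaotic at a given viscosity. He also obtains three-dimensional
periodic orbits, by adding an $x_3$-dependent term to the force.

We extend the existence theorem of \cite{BBLV} in two directions, keeping the
domain and the force. The first concerns the viscosity. Let $G$ be the symmetry
group of order $16$ used in \cite{BBLV}, which is recalled in Section~\ref{s:sym}.

\begin{theorem}\label{th:2D}
Consider \eqref{NS} on $\T^3$ with the force \eqref{TG}.
\begin{itemize}
\item[(a)] For every $\nu\in[1/12,\,0.29]$ there is a smooth, planar, $G$-invariant
periodic solution with zero spatial mean. Its minimal period is $2\pi/\Omega$, where
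$0.0004<\nu\Omega<0.65$.
\item[(b)] For every $\nu\in(0,\,0.29]$ there is a smooth, planar, nonconstant
periodic solution whose spatial mean is a nonzero constant multiple of $(1,0,0)$.
\end{itemize}
\end{theorem}

The second direction answers the question left open in \cite{BBLV}.

\begin{theorem}\label{th:3D}
There is $\nu_*\in(0.2,\,0.224)$ with the following property. For every small
$\delta>0$, problem \eqref{NS}--\eqref{TG} with some viscosity $\nu_\delta$ has a
smooth periodic solution with zero spatial mean, of the form
\[
u(x,t)=u_\delta(x_1,x_2,x_3+\Omega_\delta t),\qquad
\partial_{x_3}u_\delta\not\equiv0,\qquad 0.525<\nu_\delta\Omega_\delta<0.555 .
\]
The pairs $(\nu_\delta,u_\delta)$ are distinct up to translation in $x_3$, and they
converge to $(\nu_*,U/\nu_*)$ as $\delta\to0$.
\end{theorem}

Let us be precise about the scope of these results. One would like zero mean in the
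whole range of Theorem~\ref{th:2D}(b). We do not prove this, because our bound on
the period stops at $\nu=1/12$. The mean flow in (b) cannot be removed by a change
of frame, since $f$ depends on $x_1$. The orbits in Theorem~\ref{th:3D} are waves
that travel along the vortex columns, with nonzero speed in the frame where the
fluid has no momentum. We do not prove that the values $\nu_\delta$ fill an
interval. Finally, unlike \cite{BBLV}, we give no numerical enclosure of the orbits.

Several ingredients are known. The combination of energy and enstrophy that
eliminates a single-shell force is used in \cite{Mar,CFM,TS}. The complex invariant
subspace of Section~\ref{s:fourier}, and a reduction of its spectral problem to a
scalar function, appear in the work of Cao-Labora, Colombo, Dolce and Ventura
\cite{CCDV}; see also \cite{Chen}. In \cite{CCDV} it is proved with computer
assistance that $U$ is unstable in two dimensions for zero and for sufficiently
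small viscosity. Degree-theoretic Hopf bifurcation is due to Alexander and Yorke
\cite{AY}, Chow, Mallet-Paret and Yorke \cite{CMY}, and Ize \cite{Ize}. Combining
coercivity with approximate direct and adjoint solutions is a standard device in a
posteriori analysis; compare \cite{Cadiot}.

Our strategy is to attach a winding number to a scalar Schur complement of the
linearization, and to show with trial vectors that it is nonzero. This produces
orbits near an equilibrium. To reach a prescribed viscosity with zero mean, we show
that the two lowest Fourier modes of every symmetric periodic solution rotate about
the origin at a mean rate that is bounded below.

Section~\ref{s:setup} contains the setting and a bifurcation criterion. The planar
and the three-dimensional estimates are derived in Sections~\ref{s:2D}
and~\ref{s:3D}. The theorems are proved in Section~\ref{s:appl}, and the Appendix
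lists the three-dimensional trial vectors.

\section{The topological approach}\label{s:setup}

\subsection{The zero finding problem}

Write $(x,y)=(x_1,x_2)$ and $\varepsilon=\nu^2$. Replacing $u(\cdot,t)$ by
$\nu^{-1}u(\cdot,t/\nu)$ turns \eqref{NS} into
\begin{equation}\label{scaled}
\partial_tu+(u\cdot\nabla)u+\nabla p=\varepsilon\Delta u+2\varepsilon U,
\qquad\nabla\cdot u=0 .
\end{equation}
For each $V\in\R$ this has the equilibrium $(V,0,0)+\rho\,U(x-x_0,y)$, where
$\rho>0$ and $\rho e^{-ix_0}=2\varepsilon/(2\varepsilon+iV)$. We translate $x$ to
remove $x_0$ and look for solutions
\[
u=(V,0,0)+\rho U+A\,v(x,y,s),\qquad s=\mu t+\kappa x_3,
\]
with $\mu>0$ and $v$ of period $2\pi$ in $s$. For $\kappa=0$ we take $v$ planar,
with zero mean for each $s$. For $\kappa=1$ we take $v$ with zero mean on $\T^3$. In
both cases $v$ is divergence free, with
$\nabla=(\partial_x,\partial_y,\kappa\partial_s)$. If $\mathbb P$ is the Leray
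projection, the equation is
\begin{equation}\label{v}
\mu\partial_sv=Lv-A\,\mathbb P(v\cdot\nabla v),\qquad
Lv=\varepsilon\Delta v-V\partial_xv-\rho\,\mathbb P(U\cdot\nabla v+v\cdot\nabla U).
\end{equation}
Applying $(\mu\partial_s-\varepsilon\Delta)^{-1}$ gives an equation $\F_A(v)=0$ in
the algebra $H^2(\T^3)$. The operator
$(\mu\partial_s-\varepsilon\Delta)^{-1}\mathbb P\operatorname{div}$ gains at least
half a derivative. Hence $\F_A$ is a compact perturbation of the identity, depending
smoothly on $v$ and the parameters, and its zeros are smooth. The strain of $U$ has
eigenvalues $0$ and $\pm\cos x\cos y$, so in $L^2$
\begin{equation}\label{energy}
\Re(Lv,v)\le(\rho-\varepsilon)\|v\|^2 .
\end{equation}

For planar fields we write $v=(\psi_y,-\psi_x)$ and $\zeta=-\Delta\psi$. The stream
function of $U$ is $\psi_0=\sin x\sin y$. We use $K$ both for
$-\partial_x^2-\partial_y^2$ and for its eigenvalues, and we call the eigenspaces
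\emph{shells}. Put $T=U\cdot\nabla$ and $B=1-2/K$. In terms of the vorticity,
$L=-\rho TB-V\partial_x-\varepsilon K$. Since $T$ is skew,
\begin{equation}\label{arnold}
\Re\big((i\mu-L)\zeta,B\zeta\big)=\varepsilon\sum_K(K-2)\|\zeta_K\|^2 ,
\end{equation}
where $\zeta_K$ is the component of $\zeta$ in the shell $K$.

\subsection{The symmetries}\label{s:sym}

The isometries
\[
g_1(x,y)=(-x,-y),\qquad g_2(x,y)=(\pi-x,y+\pi),\qquad g_3(x,y)=(y+\pi,x)
\]
act on vector fields by pull-back and preserve $U$. The map $D=g_3^2$ is the shift
by $(\pi,\pi)$. Invariance under $G$ means
\begin{equation}\label{G}
g_1v=g_2v=v,\qquad (g_3v)(s+\pi/2)=v(s).
\end{equation}
The map $\F_A$ preserves each of the following spaces:
\begin{itemize}
\item $\XX_2$, given by $\kappa=0$ and \eqref{G}, and used with $V=0$;
\item $\XX_3$, given by $\kappa=1$ and \eqref{G}, and used with $V=0$;
\item $\XX_D$, given by $\kappa=0$ and $(Dv)(s+\pi)=v(s)$, and used with any $V$.
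\end{itemize}
The \emph{$n$-th block} of the linearization is $in\mu-L$, acting on the admissible
fields $v_n(x,y)e^{ins}$.

\begin{lemma}\label{l:zero}
In all three spaces the block $n=0$ is invertible.
\end{lemma}
\begin{proof}
The block is Fredholm of index zero. An element of its kernel is $D$-invariant and
has zero mean. Its third component solves a steady advection--diffusion equation, so
it vanishes. Its vorticity has no component with $K=1$, so \eqref{arnold} gives
$B\zeta=0$. Then $(V\partial_x+\varepsilon K)\zeta=0$, whence $\zeta=0$.
\end{proof}

\subsection{The first block in Fourier space}\label{s:fourier}

Let $V=0$. An element of the first block of $\XX_3$ can be written as
\[
(\psi_y+\varphi_x,\ -\psi_x+\varphi_y,\ -iw)\,e^{is},
\qquad \zeta=K\psi,\quad w=K\varphi .
\]
Taking the vertical vorticity and eliminating the pressure, we find
\begin{gather*}
L(\zeta,w)=\Big(-TB\zeta-2\operatorname{div}(\psi_0\nabla\varphi),\
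-Tw+2(K+1)^{-1}\Pi\Big)-\varepsilon(K+1)(\zeta,w),\\
\Pi=\Pi(\psi,\varphi)=\cos x\cos y\,(2\psi_{xy}+\varphi_{xx}-\varphi_{yy})-\psi_0\zeta .
\end{gather*}
Let $C_{mn}=\cos mx\cos ny$ and $S_{mn}=\sin mx\sin ny$. The conditions \eqref{G}
are equivalent to
\[
\zeta=\sum\zeta_{mn}(C_{mn}+iC_{nm}),\qquad w=\sum w_{mn}(S_{mn}-iS_{nm}).
\]
These sums run over the lattice of all odd $m$ and even $n$ in $\Z$. The
coefficients $\zeta_{mn}$ are even in each index, and the $w_{mn}$ are odd in each
index. For $\alpha,\beta=\pm1$ put
\[
K=m^2+n^2,\qquad d=\alpha m-\beta n,\qquad (m',n')=(n+\beta,m+\alpha),
\qquad K'=m'^2+n'^2 .
\]
If $\tilde C,\tilde S$ carry the indices $(m+\alpha,n+\beta)$, the product formulas
give, summing over $\alpha,\beta$,
\begin{gather*}
TC_{mn}=\sum\tfrac d4\tilde C,\qquad TS_{mn}=\sum\tfrac d4\tilde S,\qquad
\operatorname{div}(\psi_0\nabla S_{mn})=-\sum\alpha\beta\,\tfrac{K+K'-2}8\,\tilde C,\\
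\Pi(C_{mn},0)=-\sum\alpha\beta\,\tfrac{d^2}4\tilde S,\qquad
\Pi(0,S_{mn})=\sum\tfrac{n^2-m^2}4\tilde S .
\end{gather*}
Therefore $L=iM-\varepsilon(K+1)$ on sequences $X=(\zeta_{mn},w_{mn})$, where $M$ is
the real matrix
\begin{equation}\label{M}
\begin{aligned}
(MX)^\zeta_{mn}&=\sum_{\alpha,\beta}\Big[\frac d4\Big(1-\frac2{K'}\Big)\zeta_{m'n'}
-\alpha\beta\,\frac{K+K'-2}{4K'}\,w_{m'n'}\Big],\\
(MX)^w_{mn}&=\sum_{\alpha,\beta}\Big[-\frac{\alpha\beta\,d^2}{2K'(K+1)}\,\zeta_{m'n'}
+\Big(\frac{n'^2-m'^2}{2K'(K+1)}-\frac d4\Big)w_{m'n'}\Big].
\end{aligned}
\end{equation}
For example,
$(MX)^\zeta_{10}=\frac12\zeta_{10}+\frac3{10}\zeta_{12}-\frac25w_{12}$. The index
$j$ will run over the unknowns with $m>0$ and $n\ge0$. We use the bilinear pairing
$X\cdot Y=\sum\xi_jX_jY_j$, where $\xi_j=1$ if $n=0$ and $\xi_j=2$ otherwise. This
is half the sum over the whole lattice.

On the first block of $\XX_2$ there is no $w$, and $L=iM_0-\varepsilon K$, where
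$M_0$ is the $\zeta\zeta$-part of $M$. The matrix $BM_0$ is symmetric for the pairing.

\subsection{A bifurcation criterion}

Let $e$ be a vector in the first block such that the compression of $i\mu-L$ to
$e^\perp$ is invertible. Then there are unique $X\in e+e^\perp$ and $h\in\C$ with
\begin{equation}\label{h}
(i\mu-L)X=h\,e .
\end{equation}
The block is singular exactly when the Schur complement $h$ vanishes.

Let $\tau$ denote either $\varepsilon\in(0,\infty)$ with $V=0$, or $V\in\R$ with
$\varepsilon$ fixed. The following is a version of the results in \cite{CMY,Ize}.
It requires neither transversality nor nonresonance.

\begin{theorem}\label{th:hopf}
Let $\cR$ be a closed topological disc of parameters $(\mu,\tau)$ with $\mu>0$.
Suppose that $e$ and $h$ are defined and continuous on $\cR$, and that
$h|_{\partial\cR}$ has no zero and has nonzero winding number. Then there is an
interior point $(\mu_*,\tau_*)$ such that, for all small $\delta>0$, the equation
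$\F_1(v)=0$ has a solution $(v_\delta,\mu_\delta,\tau_\delta)$ with
$\partial_sv_\delta\neq0$. These solutions are distinct up to shifts of $s$, and
they tend to $(0,\mu_*,\tau_*)$ as $\delta\to0$.
\end{theorem}
\begin{proof}
We first show that $D\F_1(0)$ is singular at only finitely many points of $\cR$.
The blocks with large $n$ are invertible by a Neumann series. Fix $n$, and let
$\mathcal J$ be the set of $\tau$ for which $L$ has eigenvalues $\lambda,\lambda'$ on this
block with $\lambda+\overline{\lambda'}=0$. Since $L$ is sectorial, such eigenvalues
stay in a bounded set, locally uniformly in $\tau$. So $\mathcal J$ is locally the zero set
of the real-analytic function $\prod(\lambda_k+\overline{\lambda_l})$, where the
product is over the eigenvalues inside a suitable fixed contour. By \eqref{energy},
$\mathcal J$ contains no large $\tau$. Hence $\mathcal J$ is discrete, which proves the claim.

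It follows that $h$ has a zero $(\mu_*,\tau_*)$ of nonzero index which is the only
singular point in a small closed disc $\cR_*$. A Lyapunov--Schmidt reduction gives a
map, equivariant under shifts of $s$,
\[
\Phi(z;\mu,\tau)=\bigoplus_n\Phi_n(\mu,\tau)z_n+O(|z|^2)
\]
from a neighbourhood of $0$ in the kernel $N=\bigoplus_{n\ge1}N_n$ to $N$. The
weight $n=0$ is absent by Lemma~\ref{l:zero}. Let $d_n$ be the winding number of
$\det_\C\Phi_n$ on $\partial\cR_*$. Then $d_1$ is the index of $h$, so $d_1\ne0$. Let
$n_0$ be the largest $n$ with $d_n\neq0$, and restrict to the vectors fixed by the
shift $2\pi/n_0$. After this restriction $\sum d_n/n\ne0$.

Suppose that $\Phi$ has no zero on $\Sigma\times\cR_*$, where
$\Sigma=\{|z|=\delta\}$ and $\delta$ is small. On $\Sigma\times\partial\cR_*$ the
linear homotopy from $\Phi$ to its linear part has no zero. Thus the equivariant
bundle over $\Sigma\times S^2$ with clutching function $\bigoplus\Phi_n$ has a
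nowhere vanishing equivariant section. It is given by $\Phi$ over one hemisphere
and by $z$ over the other. However, with $k=\dim_\C N$, the Euler class of this
bundle in $H^*_{S^1}(\Sigma\times S^2;\mathbb Q)=\mathbb Q[t,\chi]/(t^k,\chi^2)$ is
\[
\pm\Big(\prod n^{\dim N_n}\Big)\Big(\sum\frac{d_n}n\Big)\,t^{k-1}\chi\neq0 .
\]
So $\Phi$ has a zero with $|z|=\delta$. The corresponding solution depends on $s$,
because $N$ has no vector of weight zero. As $\delta\to0$, the parameters can
accumulate only at a singular point.
\end{proof}

\section{Estimates for planar flows}\label{s:2D}

\subsection{The winding number}

The first block of $\XX_D$ consists of the shells with $K$ odd. We have
\begin{align*}
T\cos x&=\tfrac12(\cos2x\cos y-\cos y),& T\sin x&=\tfrac12\sin2x\cos y,\\
T\cos y&=\tfrac12(\cos x-\cos x\cos2y),& T\sin y&=-\tfrac12\cos x\sin2y .
\end{align*}
Hence the compression of $L$ to the first shell is $J-\varepsilon$, where $J$ is
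skew with eigenvalues $0,0,\pm i\omega$ and $\omega=(\rho^2/4+V^2)^{1/2}$. Let $e$
be the unit eigenvector for $i\omega$ obtained by normalizing
$\cos x-i\omega^{-1}J\cos x$.

\begin{lemma}\label{l:h}
The function $h$ in \eqref{h} is defined and continuous for
$|\mu-\omega|\le\rho/6$. If $\Re h\ge0$, then $|\Im h-(\mu-\omega)|<\rho/7$. If
$\varepsilon>\rho$, then $\Re h>0$.
\end{lemma}
\begin{proof}
Suppose that $(i\mu-L)\zeta=he$. Write $\zeta=ze+\eta+\tilde\zeta$, where
$\eta\perp e$ is in the first shell and $\tilde\zeta$ is in the shells $K\ge5$. Put
$\|\tilde\zeta\|_*^2=\sum_{K\ge5}(K-2)\|\zeta_K\|^2$. By the formulas above, the
first-shell part of $TB\tilde\zeta$ has norm at most
$\frac35\,8^{-1/2}\|\zeta_5\|\le\gamma\|\tilde\zeta\|_*$, where $\gamma^2=3/200$.
Since $\mu\ge\rho/3$, projection onto the first shell gives
\[
\|\eta\|\le3\gamma\|\tilde\zeta\|_*,\qquad
|h-(\varepsilon+i(\mu-\omega))z|\le\rho\gamma\|\tilde\zeta\|_* .
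\]
Moreover, \eqref{arnold} reads
\begin{equation}\label{cone}
\varepsilon\big(\|\tilde\zeta\|_*^2-\|\eta\|^2-|z|^2\big)=-\Re(h\bar z).
\end{equation}
For $z=0$ these relations force $\zeta=0$, so $h$ is defined. For $z=1$ and
$\Re h\ge0$ they give $\|\tilde\zeta\|_*^2\le(1-9\gamma^2)^{-1}$, which yields the
second assertion. The last one follows from \eqref{energy}, since
$\Re h=\Re((i\mu-L)v,v)$ for the velocity $v$ of $\zeta$.
\end{proof}

\begin{lemma}\label{l:trial}
If $V=0$, $0<\varepsilon\le0.29^2$ and $|\mu-\frac12|\le\frac16$, then
$h\notin[0,\infty)$.
\end{lemma}
\begin{proof}
Now $e$ is a multiple of $\cos x+i\cos y$. By uniqueness, the solution of \eqref{h}
lies in the first block of $\XX_2$, so $\eta=0$. Normalize it by $\zeta_{10}=1$ and
suppose that $h\ge0$. Then \eqref{cone} gives
$\sum'\xi_jB_jK_j|\zeta_j|^2\le1$, where the prime means that the mode $(1,0)$ is
omitted. Put $\sigma=\mu-\frac12$. Take the following real vector $Y$, and let
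$R=(\mu-M_0)Y$. All entries not listed vanish.
\[
\begin{array}{c|c|c}
(m,n)&Y&R\\\hline
(1,0)&4\sigma-0.22&0.3-0.22\sigma+4\sigma^2\\
(1,2)&-1&0\\
(3,0)&0.18&0.18\sigma-0.585\\
(3,2)&0&0.0375\\
(1,4)&-0.17&-0.17\sigma-0.075\\
(5,0)&0.1&0.1\sigma-0.325\\
(5,2)&0&-0.1125\\
(1,6)&0&-0.115
\end{array}
\]
The only nonzero entry of $(\mu-M_0-i\varepsilon K)\zeta$ is $-ih$, at $(1,0)$. Pair
this vector with $BY$, use the symmetry of $BM_0$, and take real parts. This gives
$R_{10}=\Re\sum'\xi_jB_j\zeta_j(R_j-i\varepsilon K_jY_j)$. By the Cauchy--Schwarz
inequality,
\[
R_{10}^2\le{\sum}'\xi_j\frac{B_j}{K_j}R_j^2+\varepsilon^2{\sum}'\xi_j(K_j-2)Y_j^2 .
\]
The first sum is at most $0.03572-0.018\sigma+10^{-4}|\sigma|+0.007\sigma^2$. The
second term equals $7.3238\,\varepsilon^2<0.05181$. On the other hand,
$R_{10}^2\ge0.09-0.132\sigma+2.4\sigma^2$. Hence
$0.0024-0.115|\sigma|+2.39\sigma^2\le0$. This is impossible, because the
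discriminant is negative.
\end{proof}

\begin{proposition}\label{p:wind2}
Let $0<\varepsilon_0\le0.29^2$. Then $h$ has no zero on the boundary of either of
the regions
\[
\{V=0,\ \varepsilon_0\le\varepsilon\le2,\ \tfrac13\le\mu\le\tfrac23\},\qquad
\{\varepsilon=\varepsilon_0,\ 0\le V\le2,\ |\mu-\omega|\le\rho/6\},
\]
and its winding number along each boundary is $\pm1$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:h} and~\ref{l:trial}, $h$ avoids $[0,\infty)$ on the two sides
$\mu=\omega\pm\rho/6$ and on the side $(\varepsilon,V)=(\varepsilon_0,0)$. On the
fourth side $\varepsilon>\rho$. There $\Re h>0$, and $\Im h$ has opposite signs at
the two ends.
\end{proof}

\subsection{A bound for the period}

A planar flow that is invariant under $g_1$ and $g_2$ has a stream function composed
of the $C_{mn}$ with $m+n$ odd and the $S_{mn}$ with $m+n$ even. Thus
\[
\psi=a\cos x+b\cos y+c\,\psi_0+\psi_o+\psi_e,
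\]
where $\psi_o$ lies in the odd shells $K\ge5$ and $\psi_e$ in the even shells
$K\ge8$. Put $Z=a-ib$ and $\theta=\arg Z$. We write $\langle\cdot\rangle$ for the
spatial mean, $[\cdot]$ for the mean over a period, and
$e_K=\langle\psi_K^2\rangle$. In particular $e_1=|Z|^2/2$ and $e_2=c^2/4$.

\begin{proposition}\label{p:period}
Let $\varepsilon\ge1/144$, and let $u\neq U$ be a smooth planar periodic solution of
\eqref{scaled} that is invariant under $g_1$ and $g_2$. Then $Z$ never vanishes, and
\[
0.0004<[\theta']<0.65 .
\]
For a nonzero periodic solution of the linearization at $U$ with the same
symmetries, $Z$ never vanishes and $|[\theta']-\frac12|<0.14$.
\end{proposition}
\begin{proof}
\emph{Step 1: the first shell dominates.} The energy and enstrophy balances are
\[
\tfrac12\Big(\sum Ke_K\Big)'=-\varepsilon\sum K^2e_K+\varepsilon c,\qquad
\tfrac12\Big(\sum K^2e_K\Big)'=-\varepsilon\sum K^3e_K+2\varepsilon c .
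\]
Define
\[
H=e_1-\sum_{K\ge5}K(K-2)e_K,\qquad N=\sum_{K\ge5}K(K-1)(K-2)e_K .
\]
Eliminating $c$ gives
\begin{equation}\label{H}
H'=2\varepsilon(N-H).
\end{equation}
By periodicity, $H>0$ at all times unless $N\equiv H\equiv0$. In the latter case
$\psi=c\psi_0$ and $c'=2\varepsilon(1-c)$, so $u=U$. Hence $|Z|^2\ge2H>0$.
Multiplying \eqref{H} by powers of $H$ and averaging, we obtain
\begin{equation}\label{means}
[N]=[H],\qquad [N/H]=1,\qquad [N/\sqrt H]=[\sqrt H].
\end{equation}
Let $\cS=\sum_{K\ne2}K^2[e_K]$, so that $[H]\le\cS$. The energy balance and
\eqref{means} give
\begin{equation}\label{S}
[c]=[c^2]+\cS,\qquad [e_1]=\sum_{K\ge5}K^2(K-2)[e_K],\qquad
\cS=\sum_{K\ge5}K^2(K-1)[e_K].
\end{equation}
In particular $0<\cS\le[c]\le1$.

\emph{Step 2: the angular velocity.} Test the vorticity equation with $\cos x$ and
$\cos y$. Writing $\psi_5=pC_{12}+qC_{21}$, we get
\begin{align*}
Z'+\varepsilon Z&=-2\langle\psi_x\psi_y(\cos x+i\cos y)\rangle\\
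&=\tfrac i2cZ+\tfrac{3i}4c\,(p-iq)
-2\big\langle(\partial_x\psi_o\partial_y\psi_e+\partial_y\psi_o\partial_x\psi_e)
(\cos x+i\cos y)\big\rangle .
\end{align*}
Here $p^2+q^2=4e_5\le N/15$, and
$12\langle|\nabla\psi_o|^2\rangle+42\langle|\nabla\psi_e|^2\rangle\le N$. Also
$|\cos x+i\cos y|\le\sqrt2$. Dividing by $Z$ gives
\[
\Big|\theta'-\frac c2\Big|\le k_1|c|\sqrt{\frac NH}+k_2\frac N{\sqrt H},
\qquad k_1^2=\frac3{160},\quad k_2^2=\frac1{504}.
\]
By \eqref{means}, \eqref{S} and $k_1^2+k_2^2<0.144^2$, it follows that
\begin{equation}\label{theta}
\big|[\theta']-\tfrac12[c]\big|\le k_1\sqrt{[c^2]}+k_2\sqrt{\cS}\le0.144\sqrt{[c]} .
\end{equation}
This proves the upper bound. It also proves the lower bound if $[c]\ge0.09$.

\emph{Step 3: the case $[c]<0.09$.} Testing with $\psi_0$ gives
\begin{equation}\label{c}
c'=2\varepsilon(1-c)+Q,\qquad Q=2\langle\cos x\cos y\,(\psi_y^2-\psi_x^2)\rangle .
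\end{equation}
The terms of $Q$ that contain $c$ cancel. Those that contain $a$ or $b$ add up to
$bp-aq$, and $|bp-aq|\le\sqrt{8e_1e_5}$. Hence
\begin{equation}\label{Q}
|Q|\le\tfrac16e_1+12e_5+2\sum_{K\ge5}Ke_K .
\end{equation}
Average this, substitute for $[e_1]$ from \eqref{S}, and compare with $\cS$ shell by
shell. The largest ratio of coefficients is $34.5/100$, at $K=5$. Thus
$2\varepsilon(1-[c])\le0.345\,\cS$. Since $\varepsilon\ge1/144$, we get
$\cS>0.0366$. The first inequality in \eqref{theta} now gives
\[
[\theta']\ge\Big(\tfrac12[c^2]-k_1\sqrt{[c^2]}\Big)+\Big(\tfrac12\cS-k_2\sqrt\cS\Big)
\ge-\tfrac12k_1^2+0.0183-k_2\sqrt{0.0366}>0.0004 .
\]

For the linearized equation \eqref{H} still holds, and $H>0$ as before. The equation
for $Z$ holds with $c$ replaced by $1$ and without its last term. Therefore
$|[\theta']-\frac12|\le k_1<0.14$.
\end{proof}

\subsection{A bound for the amplitude}

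For $v\in\XX_2$, let $Z_v(s)$ be the coefficient $Z$ of its stream function. Let
$\mathcal O\subset\XX_2$ be the open set where $Z_v$ has no zero and has winding
number one. On $\mathcal O$ define
\[
\ell(v)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\big(e^{-is}Z_v(s)\big)\,ds\Big),
\]
using any continuous branch of the logarithm. The condition $\ell(v)=1$ fixes both
the size and the phase of $v$.

\begin{lemma}\label{l:compact}
Let $V=0$, $\varepsilon\in[1/144,2]$, $A\ge0$ and $\mu>0$. Let $v\in\mathcal O$
solve \eqref{v} with $\ell(v)=1$. Then $0.0004<\mu<0.65$ and $A\le\sqrt2$. Moreover,
$\|v\|_{H^2}$ and $1/|Z_v|$ are bounded by an absolute constant.
\end{lemma}
\begin{proof}
The winding number is one, so $\mu=[\theta']$ and Proposition~\ref{p:period} bounds
$\mu$. In particular the period is bounded.

Now compute $e_K,H,N,Q$ from $v$. Equation \eqref{H} still holds, because it is
homogeneous and does not involve the shell $K=2$. From $H'\ge-2\varepsilon H$ we get
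$\max H\le C\min H$. Since $[\log|Z_v|]=0$, we have $\min H\le\frac12$. Jensen's
inequality gives $\frac12\le[e_1]\le[H]+\frac14[N]=\frac54[H]$. So $H$ is bounded
above and away from zero. This bounds $1/|Z_v|$, $[N]$ and $[e_1]$. For $A>0$, the
inequality $\cS\le1$ for $U+Av$ gives $A^2[e_1]\le1$, so $A\le\sqrt2$.

By \eqref{c}, the coefficient $c_v$ of $\psi_0$ in the stream function of $v$ solves
$c_v'=-2\varepsilon c_v+AQ$. It is therefore bounded, by \eqref{Q}. Thus the mean
enstrophy of $v$ is bounded. The nonlinear term does not contribute to the enstrophy
balance of \eqref{v}, so the enstrophy grows at most at a fixed exponential rate.
Hence it is bounded at all times. The usual parabolic bootstrap in two dimensions
then bounds all derivatives.
\end{proof}

\section{Estimates for three-dimensional perturbations}\label{s:3D}

We work in the first block of $\XX_3$, with $e$ the mode $\zeta_{10}$, on the
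rectangle
\[
\cR_3=\{0.525\le\mu\le0.555,\ \ 0.04\le\varepsilon\le0.05\}.
\]
Put $\cA=\mu-i\varepsilon(K+1)-M$, so that $i\mu-L=i\cA$.

\subsection{A coercivity bound}

The identity \eqref{arnold} is no longer available. We replace it by an inequality,
with weights $W_j$ and constants $q_j$ as follows:
\[
\begin{array}{c|ccccc|cccc}
j&\zeta_{12}&\zeta_{30}&\zeta_{32}&\zeta_{14}&\zeta,\ K\ge25
&w_{12}&w_{32}&w_{14}&w,\ K\ge25\\\hline
W_j&B&B&B&B&B&3-2i&8&8&8\\
q_j&0.061&0.2&0.27&0.58&0.04K-0.38&0.43&2&3.9&0.32(K+1)-4
\end{array}
\]

\begin{lemma}\label{l:coercive}
If $(\mu,\varepsilon)\in\cR_3$ and $X$ has $\zeta_{10}=0$, then
$\Re\sum\xi_jW_j\overline{X_j}\,(i\cA X)_j\ge\sum\xi_jq_j|X_j|^2$.
\end{lemma}
\begin{proof}
We sum over the whole lattice, viewed as a graph with four edges
$(m,n)\to(m',n')$ at each point. If $(m',n')$ equals $(m,n)$ up to signs, the
corresponding $\zeta\zeta$- and $ww$-terms of \eqref{M} are counted in the diagonal
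of $M$, which is real. The diagonal coefficient of the quadratic form is then
$\varepsilon(K+1)W_j\ge0.04(K+1)W_j$, except at $w_{12}$. There $M_{jj}=-0.7$, and
the coefficient is $18\varepsilon+2(\mu+0.7)\ge3.17$.

Two off-diagonal terms $M_{jk},M_{kj}$ attached to the same edge contribute at least
\[
-c_{jk}|X_j||X_k|,\qquad c_{jk}=|W_jM_{jk}-\overline{W_k}M_{kj}| .
\]
For $\zeta\zeta$-pairs $c_{jk}=0$. For the other pairs we use
$|\zeta||w|\le\frac16|\zeta|^2+\frac32|w|^2$ and
$|w||w'|\le\frac12|w|^2+\frac12|w'|^2$. It remains to bound the sums of the $c_{jk}$
at each unknown. For $K<25$, formula \eqref{M} gives the upper bounds
\[
\begin{array}{c|ccccccc}
&\zeta_{12}&\zeta_{30}&\zeta_{32}&\zeta_{14}&w_{12}&w_{32}&w_{14}\\\hline
\zeta w\text{-pairs}&0.494&0.652&1.189&0.320&1.298&0.967&0.984\\
ww\text{-pairs}&&&&&1.579&2.056&0.617
\end{array}
\]
and these yield the stated $q_j$.

If one end of an edge lies in a shell $\ge25$, the other lies in a shell $\ge13$.
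Consider a $\zeta w$-pair on such an edge, with $\zeta$ in the shell $K$ and $w$ in
the shell $K'$. Its two entries have the same sign, and their moduli are
\[
a=\frac{K+K'-2}{4K'},\qquad b=\frac{d^2}{2K(K'+1)}\le\frac1{K'+1}.
\]
Since $2Ba>10/K'>8b$, we have $c_{jk}=|Ba-8b|\le Ba$. At a fixed $w$, the four
values of $K$ have mean $K'+2$, so $\sum a=2$. At a fixed $\zeta$, the values of
$K'$ come in pairs $K+2\pm2l$ with $l^2\le2K$. Hence
$\sum1/K'\le4(K+2)/(K-2)^2$, and so $B\sum a\le2$. For a $ww$-pair,
$c_{jk}\le\frac4{K+1}+\frac4{K'+1}<\frac12$. In the shells $\ge25$ the total loss is
therefore at most $\frac13$ at each $\zeta$ and at most $4$ at each $w$. This gives
the remaining $q_j$.
\end{proof}

\subsection{The winding number}

\begin{proposition}\label{p:wind3}
The function $h$ is defined and continuous on $\cR_3$. It has no zero on
$\partial\cR_3$, and its winding number there is $\pm1$.
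\end{proposition}
\begin{proof}
A tilde will indicate that the mode $\zeta_{10}$ is deleted. The operator
$\tilde\cA$ is Fredholm of index zero, and it is injective by
Lemma~\ref{l:coercive}. So $h$ is defined and continuous.

Let $\hat X,\hat Y$ be the finitely supported vectors listed in the Appendix. Both
have $\zeta_{10}=1$. Put $R=\cA\hat X$ and $R'=\cA^T\hat Y$, where the transpose
refers to the pairing of Section~\ref{s:fourier}. The solution of \eqref{h} is
$X=\hat X-\tilde\cA^{-1}\tilde R$. Pairing $\cA X=-ihe$ with $\hat Y$ gives
\[
-ih=\hat Y\cdot\cA\hat X-\tilde R'\cdot\tilde\cA^{-1}\tilde R .
\]
Apply Lemma~\ref{l:coercive} to $\tilde\cA^{-1}\tilde R$ and use the
Cauchy--Schwarz inequality twice. With the bounds in the Appendix, we obtain on all
of $\cR_3$
\begin{equation}\label{error}
|ih+\hat Y\cdot\cA\hat X|^2\le
\Big({\sum}'\frac{\xi_j|W_jR_j|^2}{q_j}\Big)\Big({\sum}'\frac{\xi_j|R'_j|^2}{q_j}\Big)
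<0.012\cdot0.009<0.0104^2 .
\end{equation}
The function $\hat Y\cdot\cA\hat X$ is affine in $(\mu,\varepsilon)$. Up to an error
smaller than $10^{-4}$ on $\cR_3$, it equals
\[
-0.0021-0.0008i+(1.086+0.104i)(\mu-0.54)+(0.806-2.331i)(\varepsilon-0.045).
\]
It maps $\cR_3$ onto a parallelogram that contains $0$ and whose sides are at
distance greater than $0.011$ from $0$. By \eqref{error}, the linear homotopy from
this function to $-ih$ has no zero on $\partial\cR_3$.
\end{proof}

\section{Application to Taylor--Green flow}\label{s:appl}

In the original variables, a solution of \eqref{v} has frequency $\Omega=\mu/\nu$.

\subsection{Planar periodic orbits}

\begin{proof}[Proof of Theorem~\ref{th:2D}(a)]
Let $\varepsilon_0=\nu^2\in[1/144,\,0.29^2]$ and $V=0$. Identify $\C$ with $\R^2$,
and consider
\[
\Psi_A(v,\mu,\varepsilon)=\big(\F_A(v),\ \ell(v)-1\big)
\]
on the bounded open set
\[
\{v\in\mathcal O:\ \|v\|_{H^2}<C,\ \min|Z_v|>1/C\}\times(0.0004,1)\times(\varepsilon_0,2).
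\]
Here $C$ is larger than the constant in Lemma~\ref{l:compact}. The map $\Psi_A$ is a
compact perturbation of the identity. A zero with $A>0$ and
$\varepsilon=\varepsilon_0$ gives the required solution $U+Av$. Its period is
minimal because $Z_v$ has winding number one. Suppose that there is no such zero.

We first describe the case $A=0$. Suppose that $v_n\ne0$ is in the kernel of the
$n$-th block, and apply the last assertion of Proposition~\ref{p:period} to
$\Re(v_ne^{ins})$. Its coefficient $Z$ is a nowhere vanishing combination of
$e^{\pm ins}$, so $|n\mu-\frac12|<0.14$. Thus all blocks with $n\ne1$ are invertible
when $\frac13\le\mu\le\frac23$. The same proposition shows that every zero of
$\Psi_0$ has $|\mu-\frac12|<0.14$. Hence the zeros of $\Psi_0$ lie in the first
harmonic and correspond to the zeros of $h$.

It follows that $\Psi_A$ has no zero on the boundary of its domain, for any
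$A\ge0$. On $\varepsilon=\varepsilon_0$ this holds by our assumption and
Lemma~\ref{l:trial}. On $\varepsilon=2$ it holds by \eqref{energy}. On the rest of
the boundary it holds by Lemma~\ref{l:compact}. There are no zeros at all for
$A>\sqrt2$. So the Leray--Schauder degree of $\Psi_0$ is zero.

We now compute this degree directly. By excision we may restrict to
$\frac13<\mu<\frac23$. On the first harmonic, $\ell(v)$ equals the linear functional
$z(v)=\frac1{2\pi}\int e^{-is}Z_v\,ds$. The linear homotopy from $\ell$ to $z$
therefore does not change the zero set. Split $\XX_2=\C\oplus\ker z$. By the above
and Lemma~\ref{l:h}, the compression of $\F_0$ to $\ker z$ is invertible on the
whole parameter rectangle, so its degree is a constant sign. Eliminating this block
leaves the map
\[
(z,\mu,\varepsilon)\longmapsto
\Big(\frac{h(\mu,\varepsilon)}{\varepsilon+i\mu}\,z,\ z-1\Big).
\]
Up to sign, its degree is the winding number of $h$. This is $\pm1$ by
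Proposition~\ref{p:wind2}, a contradiction. The bounds on $\nu\Omega=\mu$ are those
of Lemma~\ref{l:compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2D}(b)]
Fix $\varepsilon=\nu^2\le0.29^2$. Apply Theorem~\ref{th:hopf} in $\XX_D$ with
$\tau=V$, on the second region of Proposition~\ref{p:wind2}. We obtain nonconstant
periodic solutions of \eqref{scaled} with mean $(V,0,0)$, for some $V\in(0,2)$.
\end{proof}

\subsection{Three-dimensional periodic orbits}

\begin{proof}[Proof of Theorem~\ref{th:3D}]
By Proposition~\ref{p:wind3}, Theorem~\ref{th:hopf} applies in $\XX_3$ with
$\tau=\varepsilon$ and $\cR=\cR_3$. It gives zero-mean solutions
$U+v_\delta(x_1,x_2,x_3+\mu_\delta t)$ of \eqref{scaled} with
$\partial_sv_\delta\ne0$. Their parameters tend to an interior point
$(\mu_*,\varepsilon_*)$ of $\cR_3$. Since $\mu_\delta\neq0$, these solutions depend
on both $x_3$ and $t$. Undoing the scaling gives the assertion, with
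$\nu_*=\sqrt{\varepsilon_*}\in(0.2,0.224)$.
\end{proof}

\section{Appendix}

The table lists the trial vectors of Proposition~\ref{p:wind3}. \emph{All entries are
in units of $10^{-3}$.} The entries of $\hat X$ and $\hat Y$ are exact. The columns
$R$ and $R'$ give the residuals at $(\mu,\varepsilon)=(0.54,0.045)$, rounded to one
decimal. They are computed from \eqref{M} and $(M^T)_{jk}=\xi_kM_{kj}/\xi_j$. All
entries not listed vanish.

On $\cR_3$, the residual $R_j$ differs from its central value by at most
\[
\big(0.015^2+0.005^2(K+1)^2\big)^{1/2}\,|\hat X_j| ,
\]
and the same holds for $R_j'$ with $\hat Y_j$. Adding this to the modulus of the
unrounded central value gives the last two columns, which are valid on all of
$\cR_3$.

{\small
\[
\begin{array}{c|r|r|r|r|r|r}
j&\hat X&\hat Y&R&R'&|R|\le&|R'|\le\\\hline
\zeta_{10}&1000&1000&-1.6-1.0i&-1.0-1.2i&&\\
\zeta_{12}&48-374i&-54+183i&-0.6+0.2i&0.2-0.2i&13.3&6.7\\
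\zeta_{30}&-322+38i&203-83i&-1.2+0.7i&-0.1-0.5i&18.4&12.0\\
\zeta_{32}&10+10i&11+25i&0.8+0.3i&0.2-1.4i&2.0&3.4\\
\zeta_{14}&-27-81i&20+69i&0.4+0.5i&-0.4+1.0i&8.5&7.7\\
\zeta_{50}&-77+47i&72-43i&-0.1-0.6i&0.1+0.6i&12.5&11.7\\
\zeta_{34}&0&0&8.3-3.5i&-2.5-5.8i&9.0&6.3\\
\zeta_{52}&0&0&4.1-20.1i&-10.5+12.3i&20.5&16.2\\
\zeta_{16}&-16-23i&15+22i&7.0-5.5i&-8.0+7.3i&14.3&15.9\\
\zeta_{70}&-20+20i&19-18i&-18.8-20.3i&20.1+21.4i&34.8&36.0\\
\zeta_{72}&0&0&-18.9-27.2i&18.0+26.5i&33.2&32.1\\
\zeta_{18}&0&0&33.6-33.6i&-32.2+30.5i&47.5&44.5\\\hline
w_{12}&-68-58i&-84-16i&-0.2-0.1i&0.1-0.6i&3.3&3.5\\
w_{32}&15-2i&0&-0.7+0.1i&-14.2+11.1i&1.8&18.1\\
w_{14}&-7-7i&0&2.1-1.4i&24.8-14.3i&3.5&28.7\\
w_{34}&0&0&3.9-0.5i&4.0+9.0i&4.0&9.9\\
w_{52}&0&0&5.5+5.1i&-0.7+14.0i&7.6&14.1\\
w_{16}&0&0&-0.8+0.4i&18.4-7.2i&0.9&19.8\\
w_{72}&0&0&-0.1-0.1i&6.2+9.1i&0.2&11.1\\
w_{18}&0&0&-0.2+0.2i&8.2-7.8i&0.3&11.3
\end{array}
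\]}

With these bounds, the two sums in \eqref{error} are smaller than $0.01190$ and
$0.00881$. The affine function in the proof of Proposition~\ref{p:wind3} is
determined by its central value $\hat Y\cdot R\approx-0.00213-0.00078i$ and by
\[
\hat Y\cdot\hat X=1.085863+0.104115i,\qquad
\hat Y\cdot(K+1)\hat X=2.33095+0.80647i .
\]

\begin{thebibliography}{99}\small
\bibitem{AY} J.~C. Alexander and J.~A. Yorke. Global bifurcations of periodic
orbits. \emph{Amer. J. Math.} 100 (1978), 263--292.
\bibitem{AK} G.~Arioli and H.~Koch. A Hopf bifurcation in the planar Navier--Stokes
equations. arXiv:2009.12762.
\bibitem{BBLV} J.~B. van den Berg, M.~Breden, J.-P. Lessard and L.~van Veen.
Spontaneous periodic orbits in the Navier--Stokes flow. arXiv:1902.00384.
\bibitem{Cadiot} M.~Cadiot. The Navier--Stokes equations are chaotic.
arXiv:2612.09214.
\bibitem{CCDV} G.~Cao-Labora, M.~Colombo, M.~Dolce and P.~Ventura. Instability of
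two-dimensional Taylor--Green vortices. arXiv:2601.23040.
\bibitem{Chen} Z.-M. Chen. Hopf bifurcation of a non-parallel Navier--Stokes flow.
arXiv:2404.07065.
\bibitem{CP} Z.-M. Chen and W.~G. Price. Time dependent periodic Navier--Stokes
flows on a two-dimensional torus. \emph{Comm. Math. Phys.} 179 (1996), 577--597.
\bibitem{CMY} S.-N. Chow, J.~Mallet-Paret and J.~A. Yorke. Global Hopf bifurcation
from a multiple eigenvalue. \emph{Nonlinear Anal.} 2 (1978), 753--763.
\bibitem{CFM} P.~Constantin, C.~Foias and O.~P. Manley. Effects of the forcing
function spectrum on the energy spectrum in 2-D turbulence. \emph{Phys. Fluids} 6
(1994), 427--429.
\bibitem{Ize} J.~Ize. Obstruction theory and multiparameter Hopf bifurcation.
\emph{Trans. Amer. Math. Soc.} 289 (1985), 757--792.
\bibitem{JS} D.~D. Joseph and D.~H. Sattinger. Bifurcating time periodic solutions
and their stability. \emph{Arch. Rational Mech. Anal.} 45 (1972), 79--109.
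\bibitem{Mar} C.~Marchioro. An example of absence of turbulence for any Reynolds
number. \emph{Comm. Math. Phys.} 105 (1986), 99--106.
\bibitem{Serrin} J.~Serrin. A note on the existence of periodic solutions of the
Navier--Stokes equations. \emph{Arch. Rational Mech. Anal.} 3 (1959), 120--122.
\bibitem{TS} C.~V. Tran and T.~G. Shepherd. Constraints on the spectral distribution
of energy and enstrophy dissipation in forced two-dimensional turbulence.
arXiv:nlin/0201002.
\end{thebibliography}

\end{document}
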